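\documentclass[reqno,12pt]{amsart}
\usepackage{amsfonts,amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\newtheorem{Example}{Example}[section]
\newcommand{\R}{{\mathbb R}}
\newcommand{\av}[1]{\langle u \rangle_{#1}}
\newcommand{\U}{{\mathsf U}}
\newcommand{\Lo}{{\mathsf L}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title[Keller-Osserman theorem without convexity]{The Keller-Osserman theorem for higher order inequalities without convexity or monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $g$ be an arbitrary continuous function on $[0,\infty)$ that is positive on $(0,\infty)$. For every homogeneous elliptic operator $P$ of order $m\ge2$ with real constant coefficients, we give a necessary and sufficient condition on $g$ for all global weak solutions of $Pu\ge g(|u|)$ in $\R^n$ to be trivial. We also determine all $g$ for which the same is true of every inequality
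$$
\sum_{|\alpha|=m}\partial^\alpha a_\alpha(x,u)\ge g(|u|)\quad\mbox{in }\R^n
$$
with $|a_\alpha(x,\zeta)|\le A|\zeta|$. The two criteria agree for non-decreasing convex $g$, but not for all non-decreasing $g$.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the inequality
\begin{equation}\label{1.1}
\sum_{|\alpha|=m}\partial^\alpha a_\alpha(x,u)\ge g(|u|)\quad\mbox{in }\R^n,
\end{equation}
in which $m,n\ge1$ and the Carath\'eodory functions $a_\alpha$ obey the bound
\begin{equation}\label{1.2}
|a_\alpha(x,\zeta)|\le A|\zeta|,\quad A=const>0.
\end{equation}
Throughout, $g:[0,\infty)\to[0,\infty)$ is continuous and positive on $(0,\infty)$. Nothing else is required of $g$ unless this is stated.

A global weak solution is a function $u\in L_{1,loc}(\R^n)$ with $g(|u|)\in L_{1,loc}(\R^n)$ that satisfies~\eqref{1.1} in the sense of distributions. It is trivial if it vanishes almost everywhere. We write $B_r^x$ for the open ball with center $x$ and radius $r$, and $B_r=B_r^0$. For $n>m$ we put $p=n/(n-m)$.

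The theory goes back to J.B.~Keller and R.~Osserman~\cite{Keller,Osserman}, who treated $\Delta u\ge g(u)$. For higher order inequalities with power nonlinearities, see~\cite{MP}. General nonlinearities in~\eqref{1.1} were considered by A.A.~Kon'kov and A.E.~Shishkov~\cite{KS}. Assuming that $g$ is non-decreasing and convex, they proved the triviality of solutions under the condition
\begin{equation}\label{KO}
\int_1^\infty g^{-1/m}(\zeta)\zeta^{1/m-1}\,d\zeta<\infty
\end{equation}
and a restriction on $g$ near zero. In~\cite{KSD} they weakened this restriction to
\begin{equation}\label{D}
n\le m\qquad\mbox{or}\qquad n>m\ \mbox{ and }\ \int_0^1\frac{g(\zeta)\,d\zeta}{\zeta^{1+p}}=\infty .
\end{equation}
To our knowledge, the following is the strongest result on~\eqref{1.1} so far.

\begin{Theorem}[{\cite[Theorem~2.5]{KS}, \cite[Theorem~2.1]{KSD}}]\label{TKS}
If $g$ is non-decreasing and convex and satisfies~\eqref{KO} and~\eqref{D}, then~\eqref{1.1} has no non-trivial global weak solutions.
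\end{Theorem}

Convexity enters its proof through Jensen's inequality. It is not needed for the Laplacian, where the maximum principle is available and even monotonicity can be dropped: see~\cite{DDGR} for boundary blow-up solutions of $\Delta u=g(u)$, and~\cite{AGQ} for the role of~\eqref{D} in the problem $-\Delta u\ge g(u)$. For non-decreasing $g$, condition~\eqref{D} also appears in the study of positive superharmonic supersolutions of $\Delta^2u=g(u)$ in~\cite{BGQ}. Again for non-decreasing $g$, the necessity of conditions of type~\eqref{KO} was shown for ordinary differential equations in~\cite{K} and for removable singularities in~\cite{KSR}.

Here we remove both hypotheses on $g$. For each homogeneous elliptic operator with constant coefficients we obtain a necessary and sufficient condition, with no restriction on the sign or growth of solutions. It involves a new form of the Keller-Osserman integral. We then obtain a necessary and sufficient condition for the class~\eqref{1.1} as a whole. It shows that convexity cannot simply be deleted from Theorem~\ref{TKS}.

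\section{Main results}

Let $P=\sum_{|\alpha|=m}c_\alpha\partial^\alpha$ have real constant coefficients and be elliptic, that is, $\sum c_\alpha\xi^\alpha\ne0$ for $\xi\in\R^n\setminus\{0\}$. The model case is $P=\pm\Delta^{m/2}$.

\begin{Theorem}\label{T1}
Let $m\ge2$ and $n\ge1$. All global weak solutions of
\begin{equation}\label{2.1}
Pu\ge g(|u|)\quad\mbox{in }\R^n
\end{equation}
are trivial if and only if~\eqref{D} holds and
\begin{equation}\label{K}
\int_1^\infty\left(\int_0^s g(\sigma^{m-1})\,d\sigma\right)^{-1/m}ds<\infty .
\end{equation}
\end{Theorem}

To state the second result, let $\hat g$ be the largest non-decreasing convex minorant of $g$ on $[0,\infty)$ if $n\ge2$, and the largest non-decreasing minorant if $n=1$. This function is continuous. It is either positive on $(0,\infty)$ or identically zero, and in the latter case~\eqref{KO} is regarded as false for it.

\begin{Theorem}\label{T2}
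Let $m,n\ge1$ and $A>0$. The following are equivalent:
\begin{itemize}
\item[(i)] for all $a_\alpha$ satisfying~\eqref{1.2}, every global weak solution of~\eqref{1.1} is trivial;
\item[(ii)] conditions~\eqref{KO} and~\eqref{D} hold with $\hat g$ in place of $g$.
\end{itemize}
If {\rm(ii)} fails, then~\eqref{1.1} has a positive locally bounded solution for some $a_\alpha$ that satisfy~\eqref{1.2} and are linear in $\zeta$.
\end{Theorem}

The theorems are proved in Sections~\ref{S3} and~\ref{S4}. For $n\ge2$, the implication (ii)$\Rightarrow$(i) is Theorem~\ref{TKS} applied to $\hat g$; the new part of Theorem~\ref{T2} is the converse.

\begin{Remark}\label{R1}
For $m=2$, condition~\eqref{K} is the original condition of Keller and Osserman. If $g$ is non-decreasing, the inner integral in~\eqref{K} lies between $(s/2)g((s/2)^{m-1})$ and $sg(s^{m-1})$. The substitution $\zeta=s^{m-1}$ then shows that~\eqref{K} is equivalent to~\eqref{KO}.
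\end{Remark}

\begin{Corollary}\label{C1}
Let $m\ge2$ and $a_\alpha(x,\zeta)=c_\alpha a(x,\zeta)$, where $c_\alpha$ are the coefficients of $P$ and $|a(x,\zeta)|\le A|\zeta|$. Then Theorem~$\ref{TKS}$ holds without the convexity assumption.
\end{Corollary}

\begin{proof}
The function $v=a(x,u)/A$ satisfies $APv\ge g(|u|)\ge g(|v|)$. By Theorem~\ref{T1} and Remark~\ref{R1}, $v=0$. Hence $g(|u|)=0$.
\end{proof}

\begin{Example}
Let $g(\zeta)=\zeta^\lambda(\sin^2\zeta+e^{-\zeta})$, $\lambda>0$. The inner integral in~\eqref{K} is of order $s^{\lambda(m-1)+1}$. Thus all solutions of~\eqref{2.1} are trivial exactly when $\lambda>1$ and $\lambda(n-m)\le n$. Here $\hat g\equiv0$, so Theorem~\ref{TKS} applies to no minorant of $g$.
\end{Example}

\begin{Example}
Let $n\ge2$ and $T_l=\exp(3^l)$. Start with $g(\zeta)=\max\{\zeta,\zeta^2\}$. For all large $l$, redefine $g$ to be $l^{2m}T_l$ on $[l^mT_l^{1/2},T_l]$, and interpolate linearly on $[T_l,2T_l]$. The resulting function is non-decreasing and satisfies~\eqref{D}. It also satisfies~\eqref{KO}, since the $l$-th modified interval contributes $O(l^{-2})$. However, $\hat g(\zeta)\le l^{2m}\zeta$ on $[0,T_l]$, so
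$$
\int_1^{T_l}\hat g^{-1/m}(\zeta)\zeta^{1/m-1}\,d\zeta\ge l^{-2}3^l\to\infty .
$$
By Theorem~\ref{T2}, Theorem~\ref{TKS} is false for non-decreasing $g$ in general, whatever the order $m$.
\end{Example}

\section{Proof of Theorem~\ref{T1}}\label{S3}

In this section $m\ge2$, and $C$, $c$ stand for positive constants depending only on $P$ unless otherwise stated. An $r$-cube is a translate of $Q_r=(-r,r)^n$. For an $r$-cube $Q$, let $Q^*$ be the concentric $(5r/4)$-cube, and let
$$
\av{Q}=\frac1{|Q|}\int_Q|u|\,dx,\qquad H(t)=\int_0^t g(\zeta)\zeta^{-(m-2)/(m-1)}\,d\zeta .
$$
The function $H$ is continuous and strictly increasing, and~\eqref{K} means that
\begin{equation}\label{KH}
\int_1^\infty H^{-1/m}(s^{m-1})\,ds<\infty .
\end{equation}

By \cite[Theorem~7.1.20]{H}, $P$ has a real fundamental solution $E=E_0+E_1\log|x|$. Here $E_0$ is smooth away from the origin and homogeneous of degree $m-n$, while $E_1$ is a homogeneous polynomial of degree $m-n$, equal to zero if $n>m$. For $n=1$ one can take $E_1=0$. In particular, for bounded $x\ne0$,
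\begin{equation}\label{E}
|\partial^\alpha E(x)|\le C|x|^{1-n}\ \ (|\alpha|<m),\qquad |\partial^\alpha E(x)|\le C|x|^{-n}\ \ (|\alpha|=m).
\end{equation}

\begin{Lemma}\label{L1}
Let $u\in L_{1,loc}(\R^n)$ and $\mu=Pu\ge0$. For any $r$-cube $Q$ and any measurable $Z\subset Q$,
\begin{gather}
\mu(Q)\le Cr^{n-m}\av{Q^*},\label{mass}\\
\frac1{|Q|}\int_Z|u|\,dx\le C\left(\frac{|Z|}{|Q|}\right)^{1/(n+1)}\av{Q^*}.\label{RH}
\end{gather}
\end{Lemma}

\begin{proof}
By scaling, let $Q=Q_1$ and $\av{Q^*}\le1$. Testing with a cut-off function, as in~\cite{MP,KS}, shows that the restriction $\mu_0$ of the measure $\mu$ to $Q_{6/5}$ has mass at most $C$. This gives~\eqref{mass}. Write
\begin{equation}\label{rep}
u=E*\mu_0+h .
\end{equation}
Then $Ph=0$ in $Q_{6/5}$ and $\|h\|_{L_1(Q_{6/5})}\le C$. By interior estimates, $h$ and its derivatives of order at most $m$ are bounded by $C$ in $Q_{11/10}$. In view of~\eqref{E}, $u$ and its derivatives of order less than $m$ are bounded by $C$ in $L_{1+1/n}(Q_{11/10})$. H\"older's inequality yields~\eqref{RH}.
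\end{proof}

The next lemma is our substitute for Jensen's inequality. It says that $|u|$ cannot pass from one level to another without spending a definite amount of volume on each intermediate level.

\begin{Lemma}\label{L2}
Let $Pu\ge0$, $0\le s<t$, and $\kappa>0$. Let $Q$ be a cube with $\av{Q^*}\le M$. Suppose that both $X=Q\cap\{|u|\le s\}$ and $Y=Q\cap\{|u|\ge t\}$ have measure at least $\kappa|Q|$. Then
$$
\frac1{|Q|}\int_{Q\cap\{s<|u|<t\}}g(|u|)\,dx\ge c_\kappa M^{-1/(m-1)}\bigl(H(t)-H(s)\bigr),
$$
where $c_\kappa>0$ depends only on $P$ and $\kappa$.
\end{Lemma}

\begin{proof}
In this proof the constants may also depend on $\kappa$. Rescaling $x$, and replacing $u$ and $g$ by $u/M$ and $g(M\,\cdot)$, we may take $Q=Q_1$ and $M=1$. Then $t\le C$ by Chebyshev's inequality.

For $m=2$ we use the standard truncation argument for equations with measure data (cf.~\cite{BG}). Write $P=\sum c_{ij}\partial_i\partial_j$ with a symmetric definite matrix $(c_{ij})$. Let $\gamma$ be an even continuous function supported in $\{s<|\zeta|<t\}$ with $0\le\gamma(\zeta)\le g(|\zeta|)$. Put $\Gamma(\zeta)=\int_0^\zeta\gamma$ and $W=\Gamma(t)$. Take a non-negative $\eta\in C_0^\infty(Q_{21/20})$ equal to $1$ on $Q$. For the mollifications $u_\varepsilon$ of $u$, the proof of Lemma~\ref{L1} gives
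\begin{align*}
\int_Q\gamma(u_\varepsilon)|\nabla u_\varepsilon|^2dx
&\le C\left|\int\Gamma(u_\varepsilon)\Bigl(\eta Pu_\varepsilon+\sum c_{ij}\partial_i\eta\,\partial_ju_\varepsilon\Bigr)dx\right|\\
&\le CW .
\end{align*}
By the Poincar\'e and Cauchy-Schwarz inequalities, the mean oscillation of $|\Gamma(u_\varepsilon)|$ on $Q$ is at most $C(W\int_Q\gamma(u_\varepsilon)\,dx)^{1/2}$. Let $\varepsilon\to0$. Since $|\Gamma(u)|$ equals $0$ on $X$ and $W$ on $Y$, we get $\int_Q\gamma(u)\,dx\ge cW$. It remains to let $\gamma(\zeta)$ increase to $g(|\zeta|)$ on $\{s<|\zeta|<t\}$.

Now let $m\ge3$. We restrict $u$ to suitable lines.

\emph{Step 1: choice of lines.} As $\int|X\cap(Y-z)|\,dz=|X||Y|$, there is $z\ne0$ with $|X\cap(Y-z)|\ge c$. Identify the lines parallel to $e=z/|z|$ with points of $e^\perp$. By Fubini's theorem, the lines $\ell$ that meet both $X$ and $Y$ in length at least $c$ form a set of measure at least $c$. Apply the weak type estimate for the Hardy-Littlewood maximal function to the projection of $\mu_0$ onto $e^\perp$. After discarding at most half of these lines, we have
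\begin{equation}\label{tube}
\mu_0\{y:\dist(y,\ell)<\rho\}\le C\rho^{n-1}\quad\mbox{for all }\rho>0.
\end{equation}
(For $n=1$ there is a single line, and~\eqref{tube} is obvious.) After discarding a further null set, the restriction $v$ of $u$ to $I=\ell\cap Q$ belongs to $W_1^{m-1}(I)\subset C^1(I)$, and by~\eqref{rep}
$$
v^{(m-1)}=\mathcal K*\mu_0+\partial_e^{m-1}h\quad\mbox{a.e. on }I,\qquad\mathcal K=\partial_e^{m-1}E .
$$
It suffices to show that on each remaining line
\begin{equation}\label{line}
\int_{I\cap\{s<|v|<t\}}g(|v|)\ge c\bigl(H(t)-H(s)\bigr).
\end{equation}

\emph{Step 2: approximation by polynomials.} Let $J\subset I$ be a segment of length $\rho$ with midpoint $x_0$. We claim that
\begin{equation}\label{BMO}
\inf_{a\in\R}\int_J|v^{(m-1)}-a|\le C\rho .
\end{equation}
For $n=1$ the function $v^{(m-1)}$ is bounded, so let $n\ge2$. Split $\mu_0=\mu'+\mu''$, where $\mu'$ is the restriction to $B_\rho^{x_0}$. By~\eqref{E} and~\eqref{tube}, the oscillation of $\mathcal K*\mu''$ on $J$ is at most
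$$
C\rho\int|y-x_0|^{-n}\,d\mu''(y)\le C.
$$
With $d(y)=\dist(y,\ell)$ we have $|x-y|^{1-n}\le d(y)^{3/2-n}|x-y|^{-1/2}$ for $x\in J$. Using~\eqref{tube} again, we obtain
$$
\int_J|\mathcal K*\mu'|\le C\rho^{1/2}\int_{\{d<\rho\}}d(y)^{3/2-n}\,d\mu_0(y)\le C\rho .
$$
This proves~\eqref{BMO}. Integrating, we find a polynomial $q$ of degree at most $m-1$ such that
\begin{equation}\label{poly}
|v-q|+\rho|v'-q'|\le C\rho^{m-1}\quad\mbox{on }J .
\end{equation}

\emph{Step 3: a slow crossing of each level.} Fix $\tau\in(s,t)$. Since $\tau\le C$, we can divide $I$ into two or more equal segments of length comparable to $\tau^{1/(m-1)}$. Call such a segment low if $|v|<\tau$ on a subset of it of relative length at least $|X\cap I|/|I|\ge c$. At least one segment is low.

There is a union $J$ of a low segment and one of its neighbors that contains a point $x$ with $|v(x)|=\tau$. Otherwise, by continuity, $|v|<\tau$ on each low segment and on its neighbors, which are then low as well. This would give $|v|<\tau$ on all of $I$, although $I$ meets $Y$.

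The polynomial $q$ from~\eqref{poly} satisfies $|q|\le C\tau$ on a subset of $J$ of relative length at least $c$. By the Remez and Markov inequalities, $|q'|\le C\tau/|J|$ on $J$. Hence $|v'(x)|\le C\tau^{(m-2)/(m-1)}$.

Thus $|v|$ maps the set
$$
Z=\bigl\{x\in I:\ s<|v|<t,\ |v'|\le C|v|^{(m-2)/(m-1)}\bigr\}
$$
onto $(s,t)$. By the area formula,
$$
H(t)-H(s)\le\int_ZH'(|v|)|v'|\le C\int_Zg(|v|),
$$
and~\eqref{line} follows.
\end{proof}

Let $u$ be a global weak solution of~\eqref{2.1}. For $R\ge r$, we introduce two properties:
\begin{itemize}
\item[] $\U(r,M,R)$: \ $\av{Q}\le M$ for every $r$-cube $Q\subset Q_R$;
\item[] $\Lo(r,s,R)$: \ $|u|\le s$ on at least half of every $r$-cube $Q\subset Q_R$.
\end{itemize}
Both persist when $R$ decreases. Covering an $r'$-cube by $r$-cubes, we see that
\begin{equation}\label{cover}
\U(r,M,R)\ \Longrightarrow\ \U(r',2^nM,R)\quad\mbox{for }r/2\le r'\le R.
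\end{equation}

\begin{Lemma}\label{L3}
For each $K\ge1$ there is $\varepsilon=\varepsilon(P,K)>0$ with the following property. Let $R\ge5r$, $0\le s<t\le M/2$, and
\begin{equation}\label{eps}
M^{m/(m-1)}\le\varepsilon r^m\bigl(H(t)-H(s)\bigr).
\end{equation}
Then $\Lo(r,s,R-4r)$ and $\U(5r,KM,R)$ imply $\Lo(r',t,R-r)$ and $\U(r',M,R-r)$ for all $r'\in[r/2,2r]$.
\end{Lemma}

\begin{proof}
Given an $r'$-cube $Q'\subset Q_{R-r}$, choose a $4r$-cube $Q$ with $Q'\subset Q\subset Q_{R-r}$. Then $|Q|\le8^n|Q'|$. Also $Q^*$ is a $5r$-cube in $Q_R$, so $\av{Q^*}\le KM$. The set $Q\cap Q_{R-4r}$ contains an $r$-cube, and therefore $|u|\le s$ on a subset of $Q$ of measure at least $4^{-n}|Q|/2$.

Fix $\kappa\le8^{-n}/2$ so that $8^nCK\kappa^{1/(n+1)}\le1/2$, with $C$ from~\eqref{RH}. Put $Z=Q\cap\{|u|\ge t\}$. If $|Z|\ge\kappa|Q|$, then Lemma~\ref{L2} and~\eqref{mass} give
$$
c_\kappa(KM)^{-1/(m-1)}\bigl(H(t)-H(s)\bigr)\le Cr^{-m}KM,
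$$
which contradicts~\eqref{eps} for small $\varepsilon$. Hence $|Z|<\kappa|Q|\le|Q'|/2$, and~\eqref{RH} yields $\av{Q'}\le t+M/2\le M$.
\end{proof}

\begin{Lemma}\label{L4}
Under condition~\eqref{K}, every global weak solution of~\eqref{2.1} satisfies $\sup_{r\ge1}\av{Q_r}<\infty$.
\end{Lemma}

\begin{proof}
\emph{Step 1: levels and scales.} Put $b=2^{n+2}$ and $K=2^n(2b)^{m-1}$, and take $\varepsilon$ from Lemma~\ref{L3}. By~\eqref{KH}, $H$ is unbounded. Define $t_j$ by $H(t_j)=b^{jm}$, $j\ge0$, and let $s_j=t_j^{1/(m-1)}$. Condition~\eqref{KH} gives $\sum(s_{j+1}-s_j)b^{-j}<\infty$, whence $\sum s_jb^{-j}<\infty$. Put
$$
\rho_j=D\sum_{i=0}^\infty2^{-|i-j|}s_ib^{-i},\qquad M_j=(\varepsilon^{1/m}\rho_jb^j)^{m-1}.
$$
Since $\rho_j\ge Ds_{j+1}b^{-j-1}/2$, we can fix $D$ so large that $t_{j+1}\le M_j/2$ for all $j$. Moreover, $\sum\rho_j<\infty$ and $1/2\le\rho_{j+1}/\rho_j\le2$, and
\begin{gather}
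2^{n+1}M_j\le M_{j+1}\le2^{-n}KM_j,\qquad M_j\rho_j^n\to\infty,\label{Mj}\\
M_j^{m/(m-1)}=\varepsilon\rho_j^mb^{jm}\le\varepsilon\rho_j^m\bigl(H(t_{j+1})-H(t_j)\bigr).\label{Mj2}
\end{gather}
There are infinitely many $k$ with $\rho_k=\max_{j\ge k}\rho_j$. Fix one so large that $\rho_k\le1/12$ and both $\Lo(1,t_{k-1},5)$ and $\U(1,M_k,5)$ hold.

\emph{Step 2: for $r\ge1$, the properties $\Lo(r,t_k,5r)$ and $\U(r,M_k,5r)$ imply $\U(r,M_k,7r)$.} For $j\ge k$, put $r_j=r\rho_j/\rho_k\in[\rho_j,r]$. Let $R_j\le\infty$ be the largest $R$ for which $\U(r_j,M_j,R)$ holds. By~\eqref{cover} and~\eqref{Mj}, $5r\le R_k\le R_{k+1}\le\ldots$ Since $u$ is locally integrable and $M_jr_j^n\to\infty$, we have $R_j\to\infty$.

Suppose that $R_k<7r$. Then the statement
\begin{equation}\label{ind}
R_j<\infty\quad\mbox{and}\quad\Lo(r_j,t_j,R_j-2r_j)
\end{equation}
is true for $j=k$. Assume it for some $j\ge k$, and put $R=\min\{R_{j+1},R_j+2r_j\}$. We have $\Lo(r_j,t_j,R-4r_j)$ by~\eqref{ind}, and $\U(5r_j,KM_j,R)$ by~\eqref{cover} and~\eqref{Mj}. In view of~\eqref{Mj2}, Lemma~\ref{L3} applies and gives
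$$
\U(r_j,M_j,R-r_j)\quad\mbox{and}\quad\Lo(r_{j+1},t_{j+1},R-r_j).
$$
The first property forces $R\le R_j+r_j$, so $R=R_{j+1}\le R_j+r_j$. As $r_j\le2r_{j+1}$, the second gives~\eqref{ind} for $j+1$. By induction, $R_j\le R_k+\sum_{i\ge k}r_i<\infty$ for all $j$, a contradiction.

\emph{Step 3: passage to large scales.} Define $\tau_0=t_{k-1}<\tau_1<\ldots<t_k$ by
$$
H(\tau_{i+1})-H(\tau_i)=\frac16\left(\frac56\right)^i\bigl(H(t_k)-H(t_{k-1})\bigr).
$$
We show that $\Lo(r,\tau_i,5r)$ and $\U(r,M_k,5r)$ hold for $r=(6/5)^i$ and all $i\ge0$; this will prove the lemma. For $i=0$ they hold by the choice of $k$. If they hold for some $i$, then Step~2 and~\eqref{cover} give $\U(5r,KM_k,7r)$. Furthermore,
$$
M_k^{m/(m-1)}\le\varepsilon b^{km}/12\le\varepsilon r^m\bigl(H(\tau_{i+1})-H(\tau_i)\bigr).
$$
Lemma~\ref{L3} with $R=7r$ and $r'=6r/5$ now gives both properties for $i+1$.
\end{proof}

The two remaining lemmas provide non-trivial solutions.

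\begin{Lemma}\label{L5}
If~\eqref{K} fails, there is $v\in C(\R)$, vanishing only at zero, such that $v^{(m)}\ge g(|v|)$ in the sense of distributions on $\R$.
\end{Lemma}

\begin{proof}
Put $\Phi(t)=1+H^{(m-1)/m}(2t)$. By Peano's theorem, the problem
\begin{gather*}
v^{(m-1)}=\Phi(|v|)+z,\qquad z'=g(|v|),\\
v(0)=\ldots=v^{(m-2)}(0)=z(0)=0
\end{gather*}
has a solution on a maximal interval $[0,T)$. The functions $v,\ldots,v^{(m-1)}$ are positive and increasing on $(0,T)$. Given $x\in(0,T)$, take $y<x$ with $v(y)=v(x)/2$. By Taylor's formula,
$$
v(x)\ge c\,v^{(m-1)}(y)(x-y)^{m-1}\ge cH^{(m-1)/m}(v(x))(x-y)^{m-1}.
$$
Since $v$ is convex, $v'(x)\ge v(x)/(2(x-y))$, and therefore
$$
v'\ge cv^{(m-2)/(m-1)}H^{1/m}(v).
$$
It follows that $z'\le C(H^{(m-1)/m}(v))'$, so $v^{(m-1)}\le C\Phi(v)$.

Extend $v$ by zero to the left and apply the Landau-Kolmogorov inequality on $(-\infty,x]$. This gives $v'\le Cv^{(m-2)/(m-1)}\Phi^{1/(m-1)}(v)$. Hence $\sigma=v^{1/(m-1)}$ satisfies
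$$
\sigma'\le C\bigl(1+H^{1/m}(2\sigma^{m-1})\bigr).
$$
As~\eqref{KH} fails, $\sigma$ cannot blow up in finite time. The same is then true of $z$ and of $v',\ldots,v^{(m-1)}$, so $T=\infty$.

Finally, define $v$ on the negative half-line by $v(-x)=(-1)^mv(x)$. The derivatives of order at most $m-2$ are continuous at zero, $v^{(m-1)}$ has a positive jump there, and $\Phi(v)$ increases on $(0,\infty)$. Thus $v^{(m)}\ge g(|v|)$ on $\R$.
\end{proof}

\begin{Lemma}\label{L6}
If~\eqref{D} fails, then~\eqref{2.1} has a non-trivial global weak solution.
\end{Lemma}

\begin{proof}
Here $n>m\ge2$, so $m$ is even and the symbol of $P$ has constant sign. Replacing $u$ by $-u$ if necessary, we assume that the symbol is positive. Let $\mathcal H$ be the completion of $C_0^\infty(\R^n)$ in the norm $\|w\|^2=\int wPw\,dx$. It embeds continuously in $L_{2p}(\R^n)$ and compactly in $L_{1,loc}(\R^n)$.

\emph{Step 1: a truncated problem.} Put $\omega(x)=(1+|x|)^{m-n}$. Take a continuous function $\chi:\R\to[0,1]$ equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$. For parameters $\delta,\Lambda,L>0$, on which the constants $C$ will not depend, set
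$$
\gamma(x,\zeta)=\delta g(|\zeta|)\chi\left(\frac{\zeta}{\Lambda\omega(x)}\right)1_{B_L}(x),\qquad\Gamma(x,\zeta)=\int_0^\zeta\gamma(x,\xi)\,d\xi .
$$
Both functions are bounded and have compact support in $x$. Hence the functional
$$
\frac12\|w\|^2-\int_{B_{1/2}}w\,dx-\int\Gamma(x,w)\,dx
$$
has a minimizer $u\in\mathcal H$. It satisfies $Pu=\nu$, where $\nu=1_{B_{1/2}}+f$ and $f=\gamma(x,u)$. We have $u=E*\nu$, since the difference is a solution of $Pw=0$ in $L_{2p}(\R^n)$. Comparing $u$ with $u-\sigma\eta$, where $\sigma>0$ and $\eta\in C_0^\infty(\R^n)$, we obtain
\begin{equation}\label{min}
\sigma\int f\eta\,dx\le\frac{\sigma^2}2\|\eta\|^2+\int\bigl(\Gamma(x,u)-\Gamma(x,u-\sigma\eta)\bigr)dx .
\end{equation}

\emph{Step 2: $u$ is close to a multiple of $E$ on each annulus.} Let $\Omega_0=B_1$ and $\Omega_i=B_{2^i}\setminus B_{2^{i-1}}$ for $i\ge1$. Let $\Omega_i'$ be the $2^{i-2}$-neighborhood of $\Omega_i$. We regard $\nu$ as a measure. With $\beta=n-(m+1)/2$, put
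$$
e_i=\sup\bigl\{(2^i/s)^\beta\nu(B_s^x):\ x\in\Omega_i,\ 0<s\le2^{i-3}\bigr\}.
$$
The sum $\sum e_i$ is finite and positive, because $\nu$ is a non-zero bounded function with compact support. Since $\beta>n-m>0$,
$$
\nu(\Omega_l)\le Ce_l,\qquad\int_{\Omega_l}|x-y|^{m-n}\,d\nu(y)\le Ce_l2^{l(m-n)}\quad\mbox{for all }x.
$$
For $x\in\Omega_i'$ we use the second bound when $l\ge i-3$. When $l\le i-4$, we use the first, together with $|E(x-y)-E(x)|\le C2^l2^{i(m-n-1)}$ for $y\in\Omega_l$. With $\nu_i=\sum_{l\le i-4}\nu(\Omega_l)$, this gives
\begin{equation}\label{close}
|u-\nu_iE|\le T_i:=C2^{i(m-n)}\sum_{l=0}^\infty2^{-|i-l|}e_l\quad\mbox{on }\Omega_i'.
\end{equation}
In particular,
\begin{equation}\label{sup}
|u|\le C\omega\sum_le_l\quad\mbox{on }\R^n .
\end{equation}

\emph{Step 3: estimate of $e_i$.} For $y\in\Omega_i'$, the function $\gamma(y,\zeta)$ does not exceed $\gamma_i(\zeta)=\delta g(|\zeta|)1_{\{|\zeta|\le\lambda_i\}}$, where $\lambda_i=C\Lambda2^{i(m-n)}$. Put $G(t)=\int_0^tg(\zeta)\zeta^{-1}d\zeta$ and $d_i=\delta G(\lambda_i)$. Then
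\begin{equation}\label{di}
\int_{-t}^t\gamma_i\,d\zeta\le2td_i\quad\mbox{for all }t>0 .
\end{equation}
The failure of~\eqref{D} and Fubini's theorem give $\int_0^1G(t)t^{-1-p}dt<\infty$. Since $G$ increases, $\sum2^{in}G(\lambda_i)<\infty$.

Let $R=2^i$, $x\in\Omega_i$, and $0<s\le R/8$. We claim that
\begin{equation}\label{ray}
\int_{B_{2s}^x}\int_{|\zeta-\nu_iE(y)|\le2T_i}\gamma_i(\zeta)\,d\zeta\,dy\le Cs^{n-1}RT_id_i .
\end{equation}
If $\nu_i=0$, this follows from~\eqref{di}. Otherwise $i\ge4$, and $B_{2s}^x$ lies in the part $R/4\le|y|\le2R$ of a cone of solid angle at most $C(s/R)^{n-1}$. On each ray of the cone, $\nu_iE$ is a function $z(r)=const\cdot r^{m-n}$ of $r=|y|$. It suffices to bound
$$
\int_{R/4}^{2R}\int_{|\zeta-z(r)|\le2T_i}\gamma_i(\zeta)\,d\zeta\,dr
$$
by $CRT_id_i$. Put $z_0=|z(R/4)|$. If $z_0\le T_i$, the bound again follows from~\eqref{di}. If $z_0>T_i$, only $|\zeta|\le3z_0$ contribute. As $|z'|\ge cz_0/R$, each such $\zeta$ occurs for a set of $r$ of length at most $CRT_i/z_0$. Applying~\eqref{di} with $t=3z_0$, we get~\eqref{ray}.

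In~\eqref{min}, take $\eta\in C_0^\infty(B_{2s}^x)$ with $0\le\eta\le1$, $\eta=1$ on $B_s^x$, and $\|\eta\|^2\le Cs^{n-m}$. Take $\sigma=\theta T_i(s/R)^{(m-1)/2}$, where $0<\theta\le1$. By~\eqref{close} and~\eqref{ray},
\begin{align*}
\int_{B_s^x}f\,dy&\le C\sigma s^{n-m}+C\sigma^{-1}s^{n-1}RT_id_i\\
&=C(s/R)^\beta\bigl(\theta R^{n-m}T_i+\theta^{-1}R^nd_i\bigr).
\end{align*}
The term $1_{B_{1/2}}$ of $\nu$ affects only $e_0$. Summing over $i$, we obtain
$$
\sum e_i\le C+C\theta\sum e_i+C\theta^{-1}\delta\sum2^{in}G(\lambda_i).
$$

\emph{Step 4: conclusion.} Fix $\theta$ with $C\theta\le1/2$. For any $\Lambda$, we can choose $\delta>0$, independent of $L$, so that the last term is at most $1$. Then~\eqref{sup} gives $|u|\le C_0\omega$, where $C_0$ depends only on $P$. Take $\Lambda=C_0$. The cut-off $\chi$ is then inactive, and
$$
Pu=1_{B_{1/2}}+\delta g(|u|)1_{B_L},\qquad|u|\le C_0 .
$$
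By the Sobolev bound in the proof of Lemma~\ref{L1}, these solutions converge almost everywhere along a sequence $L\to\infty$. The limit satisfies $Pu=1_{B_{1/2}}+\delta g(|u|)$ and so is non-trivial. The function $u(\delta^{-1/m}x)$ solves~\eqref{2.1}.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{T1}$]
If~\eqref{D} fails, Lemma~\ref{L6} gives a non-trivial solution. If~\eqref{K} fails, take $v$ from Lemma~\ref{L5}. The coefficient of $\partial_1^m$ in $P$ is non-zero, so $\pm v(\lambda x_1)$ is a solution for a suitable sign and large $\lambda$.

Conversely, let~\eqref{K} and~\eqref{D} hold, and suppose that $u$ is a non-trivial solution. Write $\mu=Pu$ and $Q^l=Q_{2^l}$, $l\ge0$. By Lemma~\ref{L4}, the numbers $A_l=\av{Q^l}$ are bounded. Using~\eqref{RH}, fix $\kappa\in(0,1/2]$, depending only on $P$, such that
$$
\frac1{|Q^l|}\int_Z|u|\,dx\le\frac{A_{l+1}}2\quad\mbox{whenever }Z\subset Q^l,\ |Z|\le\kappa|Q^l| .
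$$
Let $q_i$ be the least $\tau\ge0$ such that $|Q^l\cap\{|u|>\tau\}|\le\kappa|Q^l|$ for all $l\ge i$. The sequence $q_i$ is finite and non-increasing. For $l\ge i$ we have $A_l\le q_i+A_{l+1}/2$. Taking the supremum over $l\ge i$, we get
\begin{equation}\label{q}
A_l\le2q_i\quad\mbox{for }l\ge i .
\end{equation}
In particular, $q_i>0$.

Next, $q_i\to0$. Indeed, for large $T$ the set $\{|u|>T\}$ has relative measure at most $\kappa/2$ in every $Q^l$. For $0<\tau<T$, estimate~\eqref{mass} bounds the relative measure of $\{\tau<|u|\le T\}$ in $Q^l$ by $C2^{-lm}A_{l+1}/\min_{[\tau,T]}g$, which tends to zero.

By~\eqref{mass} and~\eqref{q},
\begin{equation}\label{muq}
\mu(Q^{i+1})\le C2^{i(n-m)}q_{i+1}.
\end{equation}
If $n\le m$, this gives $\mu=0$ and hence $g(|u|)=0$, a contradiction.

Let $n>m$, and consider an index $i$ with $q_{i+1}<q_i$. For $\tau\in[q_{i+1},q_i)$, the inequality defining $q_i$ can fail only for $l=i$. Consequently, $|u|\ge q_i$ on a subset of $Q^i$ of measure at least $\kappa|Q^i|=2^{-n}\kappa|Q^{i+1}|$. Together with~\eqref{q}, this implies $q_i\le Cq_{i+1}$. Also, $|u|\le q_{i+1}$ on at least half of $Q^{i+1}$. Lemma~\ref{L2} with $Q=Q^{i+1}$ and $M=Cq_{i+1}$ yields
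\begin{align*}
\Delta_i:=\int_{Q^{i+1}\cap\{q_{i+1}<|u|<q_i\}}g(|u|)\,dx
&\ge\frac{c2^{in}}{q_{i+1}}\int_{q_{i+1}}^{q_i}g(\zeta)\,d\zeta\\
&\ge c\bigl(2^{i(n-m)}q_{i+1}\bigr)^p\int_{q_{i+1}}^{q_i}\frac{g(\zeta)\,d\zeta}{\zeta^{1+p}} .
\end{align*}
For the other indices put $\Delta_i=0$. The domains of integration defining the $\Delta_i$ are disjoint, so $S_i=\Delta_0+\ldots+\Delta_i\le\mu(Q^{i+1})$. We now finish by a summation of the kind used in~\cite{KSD}. In view of~\eqref{muq},
$$
\int_0^{q_0}\frac{g(\zeta)\,d\zeta}{\zeta^{1+p}}\le C\sum_{\Delta_i>0}\frac{\Delta_i}{S_i^p}.
$$
Each term on the right after the first is at most $\int_{S_{i-1}}^{S_i}s^{-p}ds$. Since $p>1$, the series converges, contrary to~\eqref{D}.
\end{proof}

\section{Proof of Theorem~\ref{T2}}\label{S4}

In this section $m\ge1$. We note that Lemma~\ref{L5} has an analogue for $m=1$: if $g$ is non-decreasing and~\eqref{KO} fails, a solution of $v'=1+g(|v|)$, $v(0)=0$, exists on all of $\R$. By Remark~\ref{R1}, the conclusion of Lemma~\ref{L5} therefore holds for every $m\ge1$ and every non-decreasing $g$ violating~\eqref{KO}.

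\begin{Lemma}\label{L7}
Let $n\ge2$, and let {\rm(ii)} fail. Then there are $V_1,\ldots,V_n,w\in C^\infty(\R^n)$ such that
\begin{equation}\label{model}
w>0,\qquad|V_i|\le w,\qquad D:=\sum_{i=1}^n\partial_i^mV_i>4(n+1)\hat g(w).
\end{equation}
\end{Lemma}

\begin{proof}
If $\hat g\equiv0$, take $V_1=w=e^{x_1}$ and $V_i=0$ for $i\ge2$. Otherwise it suffices to find locally bounded functions $v_i$ and $w_0$, with $w_0>0$ almost everywhere, such that
$$
|v_i|\le Cw_0,\qquad\sum\partial_i^mv_i\ge\hat g(w_0).
$$
Indeed, by Jensen's inequality these relations survive mollification. Dividing $v_i$ by $C$ and dilating the variable $x$, we then get~\eqref{model}.

If $\hat g$ violates~\eqref{KO}, apply Lemma~\ref{L5} to $\hat g$ and take $v_1=v(x_1)$, $w_0=|v_1|$, and $v_i=0$ for $i\ge2$.

If $\hat g$ violates~\eqref{D}, take $w_0=(1+|x|)^{m-n}$. The function $f=\hat g(w_0)$ is integrable and radially non-increasing, so $f\le C(1+|x|)^{-n}$. Let $\mathcal E$ be the fundamental solution of $\sum\partial_i^{2m}$ described in Section~\ref{S3}. Since $2m-n<m$, the derivatives $\partial_i^m\mathcal E$ contain no logarithm and are homogeneous of degree $m-n$. The functions $v_i=\partial_i^m\mathcal E*f$ satisfy $\sum\partial_i^mv_i=f$. Splitting the convolution at $|x-y|=(1+|x|)/4$, we obtain $|v_i|\le Cw_0$.
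\end{proof}

\begin{proof}[Proof of Theorem~$\ref{T2}$]
Let (ii) hold, and let $u$ solve~\eqref{1.1}. Then $u$ also solves~\eqref{1.1} with $\hat g$ in place of $g$. It is trivial by Theorem~\ref{TKS} if $n\ge2$, and by Corollary~\ref{C1} if $n=1$ and $m\ge2$.

If $n=m=1$, then $v=a_1(x,u)/A$ is non-decreasing and $Av'\ge\hat g(|v|)$. If $v(x_0)>0$ at some point, the function $y(x)=v(x_0)+A^{-1}\int_{x_0}^x\hat g(v)$ satisfies $y\le v$ and $Ay'\ge\hat g(y)$ for $x>x_0$. By~\eqref{KO} it blows up, which is impossible. The same argument applies to $-v(-x)$. Hence $v=0$, and so $g(|u|)=0$.

Now let (ii) fail. It is enough to find a positive locally bounded function $u$ and measurable functions $F_i$ such that
\begin{equation}\label{goal}
|F_i|\le2u,\qquad\sum_{i=1}^n\partial_i^mF_i\ge g(u).
\end{equation}
We then put $a_\alpha(x,\zeta)=F_i(x)\zeta/u(x)$ when $\partial^\alpha=\partial_i^m$, and $a_\alpha=0$ for all other $\alpha$. A dilation of $x$ replaces the constant $2$ by any prescribed $A$.

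If $n=1$, the function $1+\hat g$ also violates~\eqref{KO}, so there is a continuous $F_1$ with $F_1^{(m)}\ge1+\hat g(|F_1|)$. Since $\hat g(t)=\inf_{[t,\infty)}g$, we can choose a step function $u>|F_1|$ with $g(u)\le1+\hat g(|F_1|)$. This gives~\eqref{goal}.

For $n\ge2$ we use rapidly alternating layers, a device familiar from the theory of compensated compactness~\cite{T}. A bar will denote the mean of a periodic function. Take $V_i$, $w$, and $D$ from Lemma~\ref{L7}. By Carath\'eodory's theorem,
$$
\hat g(t)=\inf\bigl\{\theta g(t_1)+(1-\theta)g(t_2):\ \theta t_1+(1-\theta)t_2\ge t\bigr\},
$$
where $0\le\theta\le1$ and $t_1,t_2>0$. Hence every point has a bounded neighborhood on which
\begin{equation}\label{h}
\overline{h}>w,\qquad\overline{g(h)}<\frac{D}{4(n+1)}
\end{equation}
for some positive periodic step function $h$ of one variable. Choose a locally finite open refinement $\{\Omega_k\}$ of this cover of multiplicity at most $n+1$, and let $h_k$ be the corresponding functions. Take a partition of unity $\varphi_k\in C_0^\infty(\Omega_k)$, and functions $\psi_k\in C_0^\infty(\Omega_k)$ with $0\le\psi_k\le1$ and $\psi_k=1$ on $\supp\varphi_k$.

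Put $l(1)=2$ and $l(i)=1$ for $i\ge2$. For frequencies $N_k\ge1$ to be chosen, define
\begin{gather*}
u(x)=\max\{h_k(N_kx_l):\ x\in\supp\varphi_k,\ l=1,2\},\\
F_i^0=\sum_k\varphi_kV_i\frac{h_k(N_kx_{l(i)})}{\overline{h_k}},\qquad
\Theta=\sum_k\psi_k\sum_{l=1}^2g(h_k(N_kx_l)).
\end{gather*}
Then $|F_i^0|\le u$ and $g(u)\le\Theta$. On each bounded set, $u$ lies between two positive constants independent of the frequencies. Since $l(i)\ne i$,
$$
\sum_i\partial_i^mF_i^0-\Theta=\sum_{k,i}\partial_i^m(\varphi_kV_i)\frac{h_k(N_kx_{l(i)})}{\overline{h_k}}-\Theta .
$$
If each periodic factor on the right is replaced by its mean, the result is
$$
D-2\sum_k\psi_k\overline{g(h_k)}\ge\frac D2
$$
by~\eqref{h}. For each $k$, what remains is a sum of $n+2$ terms $\eta(x)\chi(N_kx_l)$. Here $\eta\in C_0^\infty(\Omega_k)$, the function $\chi$ is bounded and periodic with zero mean, and neither depends on $N_k$.

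For each such term, let $\tilde\chi$ be a periodic function with $\tilde\chi^{(m)}=\chi$, and subtract $N_k^{-m}\eta(x)\tilde\chi(N_kx_l)$ from $F_l^0$. This cancels the term up to an error $O(N_k^{-1})$ supported in $\Omega_k$. Choose $N_k$ so large that, on $\Omega_k$, the absolute values of the errors with index $k$ sum to at most $D/(2(n+1))$, and those of the corrections with index $k$ sum to at most $u/(n+1)$. The corrected functions $F_i$ satisfy $|F_i|\le2u$ and $\sum\partial_i^mF_i\ge\Theta\ge g(u)$. This is~\eqref{goal}.
\end{proof}

\end{document}
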